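# Optimal Finite Rate Feedback and the Sum Capacity of the MIMO Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large system sum capacity of the Rayleigh fading MIMO broadcast channel with finite rate feedback, optimized over all channel quantizers and all codes. A base station with $n$ antennas serves $m$ single-antenna users. In every fading block, each user maps its channel vector to one of $e^B$ indices by an arbitrary rule and reports that index.

Let $n$, $m$ and $B$ grow with constant ratios, at any fixed signal-to-noise ratio (SNR) and coherence length. The sum capacity per antenna then converges to an explicit limit, attained by random codebooks that describe only a subset of the antennas. Quantizers that minimize distortion are strictly suboptimal at high SNR, whatever code is used. The converse rests on a central limit theorem that applies to arbitrary quantization cells, and on a matrix inequality that solves the optimization over quantizers.

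## I. Introduction

A multi-antenna base station can separate its users only to the extent that it knows their channels. When this knowledge arrives over rate limited links, two things must be designed: what each user reports, and how the base station codes given the reports. The basic question is what sum rate the best pair of designs supports.

For a single user and a single beam, Dai, Liu and Rider [1] and Santipach and Honig [2] found the large system answer and showed that isotropic random codebooks are optimal. For many users, the sum capacity is known when channel knowledge is perfect [3]–[5], and so is its large system limit [6]. With limited feedback, the literature evaluates particular strategies: zero forcing [7], [8], regularized zero forcing [9], and dirty paper coding [10], [11]. The closest works are [8] and [11], which use the same scaling as this paper. The converses in [12], [13] apply to all codes, but they address the high SNR degrees of freedom. Quantizers are usually designed to minimize a distortion [8], [14].

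This paper solves the joint problem in the large system limit. The difficulty is in the converse. A quantization cell may be any set of exponentially small probability, so the quantization error may be anisotropic, improper or nearly discrete. Each receiver knows its own error, so a code matched to the cells might align the residual interference. We show that no such design beats a simple one: switch off an explicit fraction of the antennas, quantize the rest with random codebooks, and use dirty paper coding.

The proof borrows several ideas. Low entropy decompositions of measures appear in [15]–[17], and ours uses the Lagrangian of entropy constrained quantization [18]. The choice of genie adapts the pinning argument of [19]. Sato's bound [20] is used as in [3]–[5], and the Wasserstein continuity of entropy as in [21]. Conditional central limit theorems are classical for Gaussian projections [22]; here the direction of projection is an arbitrary sub-Gaussian vector.

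Section II gives the model and Section III collects tools. Section IV states the capacity formula, Theorem 1. It follows from the performance of random codebooks, Theorem 2, and a bound for arbitrary feedback, Theorem 3. Theorem 4 shows that a random choice of codebooks is optimal with high probability. The appendices contain the calculus and the central limit theorem.

*Remark 1.* The coherence length is arbitrary but fixed as $n\to\infty$, and each report depends only on the user's current channel. The converse does not cover coherence lengths comparable to $n$, or feedback of past channels and received signals.

## II. System Model

### A. Broadcast with Finite Rate Feedback

Logarithms are natural. A code spans $N$ fading blocks of $T$ channel uses each. In block $b$, user $k$ receives
$$Y_{k,b}=h_{k,b}^\dagger X_b+Z_{k,b},$$
where $X_b\in\mathbb C^{n\times T}$. All entries of the channels $h_{k,b}\in\mathbb C^n$ and the noises $Z_{k,b}$ are independent $\mathcal{CN}(0,1)$. Let $H_b=[h_{1,b}\cdots h_{m,b}]$ and $H=(H_b)_b$. The receivers know $H$.

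User $k$ reports $q_{k,b}(h_{k,b})$, where the *feedback map* $q_{k,b}$ is any measurable function with at most $e^B$ values. The messages $W=(W_1,\dots,W_m)$ are independent and uniform on finite sets. The input $X_b$ is a function of $W$ and the reports up to block $b$, and $\sum_b\mathrm E\|X_b\|_F^2\le NTP$.

The *sum capacity* $\mathcal C_n$ is the supremum, over feedback maps and codes, of the sum rates per channel use that are achievable with vanishing error as $N\to\infty$. We fix $P>0$ and $T$, and let
$$n\to\infty,\qquad m/n\to\alpha\in(0,\infty),\qquad B/n\to r\in(0,\infty).$$

### B. Real Formulation

Errors and inputs may be improper, so the converse uses real coordinates, traces and determinants. Put $d=2T$. For $h\in\mathbb C^n=\mathbb R^{2n}$, let $[h]$ be the real $nd\times d$ matrix of the map $\lambda\mapsto h\otimes\lambda$ from $\mathbb C^T$ to $\mathbb C^n\otimes\mathbb C^T$. Thus $\|[h]\lambda\|=\|h\|\|\lambda\|$. After scaling by $\sqrt2$, the model is
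$$y_{k,b}=[h_{k,b}]^\top x_b+z_{k,b},\qquad z_{k,b}\sim\mathcal N(0,I_d),\qquad \sum_b\mathrm E\|x_b\|^2\le NdP .$$

Let $M=\sum_j\mu_jv_jv_j^\top$ be a symmetric $2n\times2n$ matrix and $\Lambda$ a symmetric $d\times d$ matrix. Define the bilinear product
$$M\circ\Lambda=\tfrac12\sum_j\mu_j[v_j]\Lambda[v_j]^\top .$$
If $e$ is centered with covariance $\Sigma/2$, then $\mathrm E\,[e]\Lambda[e]^\top=\Sigma\circ\Lambda$. For $\Lambda\succeq0$, the map $M\mapsto M\circ\Lambda$ has the form $\sum_lV_lMV_l^\top$. Also $I\circ\Lambda=I_n\otimes\Lambda^c$, where $\Lambda^c$ is the complex linear part of $\Lambda$ and has the same trace. Finally, for a Hermitian operator $\pi$ on $\mathbb C^T$ we have $[v]^\top(I_n\otimes\pi)[v]=\|v\|^2\pi$, so
$$\operatorname{tr}\big((I_n\otimes\pi)(M\circ\Lambda)\big)=\tfrac12\operatorname{tr}M\,\operatorname{tr}(\pi\Lambda).\tag{1}$$

## III. Preliminaries

### A. Information and Matrix Inequalities

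We write $\operatorname{Ent}$ for Shannon entropy and $\operatorname{ent}$ for differential entropy. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Optimizers are always chosen measurably. We use the standard bound $\mathrm E\|H_b\|^2=O(n)$ and the following facts.

**(F1)** [23], [16]. Let $\theta_t$ be $tx$ plus an independent standard Brownian motion, and let $D(t)=\mathrm E\operatorname{tr}\operatorname{Cov}(x|\theta_t)$. Then $I(x;\theta_t)=\frac12\int_0^tD$ and $D'(t)=-\mathrm E\|\operatorname{Cov}(x|\theta_t)\|_F^2$.

**(F2)** Let $\xi,\xi'\in\mathbb R^d$ have finite second moments, and let $z\sim\mathcal N(0,I_d/2)$ be independent of $(\xi,\xi',O)$. Then
$$|\operatorname{ent}(\xi+z|O)-\operatorname{ent}(\xi'+z|O)|\le\sqrt{2d\,\mathrm E\|\xi-\xi'\|^2}.$$
This is the HWI inequality [24], since both Fisher informations are at most $2d$.

**(F3)** Pinsker's inequality [25]. If $\varrho,\varrho'\succeq0$ have trace one, then $\|\varrho'-\varrho\|_1^2\le2\operatorname{tr}\varrho'(\log\varrho'-\log\varrho)$.

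**(F4)** The Lieb–Thirring and operator Jensen inequalities [26]. For $A,A'\succeq0$ and integers $j\ge1$, $\operatorname{tr}(AA')^j\le\operatorname{tr}A^jA'^j$. If $\sum_lV_lV_l^\top=I$ and $M_l\succ0$, then $\log\sum_lV_lM_lV_l^\top\succeq\sum_lV_l(\log M_l)V_l^\top$.

**(F5)** The matrix Bernstein inequality [27]. Let $X_j$ be independent centered symmetric matrices of size $D\ge2$, with $\|X_j\|\le b$ and $\|\sum_j\mathrm EX_j^2\|\le v$. Then $\mathrm E\|\sum_jX_j\|=O(\sqrt{v\log D}+b\log D)$.

### B. Sub-Gaussian Decomposition

Call a random vector $e$ *$L$-sub-Gaussian* if it is centered and $\Pr(v\cdot e\ge s)\le\exp(1-s^2/L)$ for all unit $v$ and $s>0$. Then $v\cdot e$ has $L^p$ norm $O(\sqrt{Lp})$, and $\|\operatorname{Cov}e\|=O(L)$.

**Lemma 1.** *Let $\xi$ have a finite second moment and let $L>0$. There is a discrete variable $J$, jointly distributed with $\xi$, such that $\operatorname{Ent}(J)\le2\operatorname{tr}\operatorname{Cov}(\xi)/L$. Given each value of $J$, the error $e=\xi-\mathrm E[\xi|J]$ is $L$-sub-Gaussian and satisfies*
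$$\mathrm E\,|e^\top Ae-\mathrm E\,e^\top Ae|\le\kappa_L\|A\|_F\quad\text{for all symmetric }A,\tag{2}$$
*where $\kappa_L$ depends only on $L$. If $\xi$ has finite support, the entropy and sub-Gaussian bounds can be met with $J$ a function of $\xi$.*

*Proof.* Let $\Phi(S)=\operatorname{tr}S+\log\det(I+S)$, and choose $J$ to minimize
$$L\operatorname{Ent}(J)+\mathrm E\,\Phi(\operatorname{Cov}(\xi|J)).$$
To see that a minimizer exists, take a minimizing sequence with values ordered by decreasing probability. Then $\Pr(J>j)\le\operatorname{Ent}(J)/\log j$, so no mass escapes. Along a subsequence, every function $\Pr(J=j|\xi)$ converges weak-$*$ in $L^\infty$. The moments of order at most two of each cell converge, and Fatou's lemma shows that the limit is optimal. Comparison with a constant $J$ gives the entropy bound.

Fix a cell and split it by an event of conditional probability $q$. Let $e$ have means $\mu',\mu''$ and covariances $S',S''$ on the two parts. The covariance of the cell dominates $qS'+(1-q)S''+q\mu'\mu'^\top$. The split cannot lower the objective, so
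$$q\|\mu'\|^2+\log\frac{\det(I+qS'+(1-q)S'')}{\det(I+S')^q\det(I+S'')^{1-q}}\le Lq\Big(1+\log\frac1q\Big).$$
Both terms on the left are nonnegative. The event $\{v\cdot e\ge s\}$ gives $s^2\le L(1+\log(1/q))$, which is the sub-Gaussian bound.

Next split at a median of $e^\top Ae$, randomizing ties so that $q=1/2$. Then $\mu''=-\mu'$, and $\|S'\|,\|S''\|=O(L)$. Strong concavity of $\log\det(I+\cdot)$ on this range bounds $\|S'-S''\|_F$ in terms of $L$ alone. The mean distance of $e^\top Ae$ from its median equals $\frac12\operatorname{tr}A(S'-S'')$, which proves (2).

For finite support, minimize over the finitely many partitions instead. The entropy and sub-Gaussian bounds used no randomization. ∎

## IV. Main Results

For $0<u<1$, define $\phi(u)=u-1-\log u$ and
$$\gamma(P,\rho)=\frac{P(1-e^{-\rho})}{1+Pe^{-\rho}},\qquad\psi_u(P,\rho)=\log\big(1+u\gamma(P,\rho)\big).$$
The quantity $\gamma$ is the effective SNR with $\rho$ nats of feedback per antenna, as in [8]. For $0<\nu\le1$, set
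$$c(\nu)=\min_{0<u<1}\big\{\nu\,\psi_u(P,r/\nu)+\alpha\phi(u)\big\}.\tag{3}$$
With $\gamma=\gamma(P,r/\nu)$, the minimizer is the positive root of $\alpha\gamma u^2+(\alpha+\nu\gamma-\alpha\gamma)u=\alpha$.

**Theorem 1.** *For every $P$, $\alpha$, $r$ and $T$,*
$$\lim_{n\to\infty}\frac{\mathcal C_n}{n}=c^*:=\max_{0<\nu\le1}c(\nu).$$

The maximizing $\nu$ is the fraction of antennas in use.

Call a sequence of feedback schemes *distortion optimal* if the reports determine unit vectors $v_{k,b}$ with
$$\frac1m\sum_k\mathrm E\big[\|h_{k,b}\|^2-|v_{k,b}^\dagger h_{k,b}|^2\big]\le n(e^{-r}+o(1)),$$
uniformly in $b$. The constant $e^{-r}$ is the smallest possible, and random codebooks on the full array attain it [8].

**Corollary 1.**

1. *$c^*\le\log\frac{1+P}{1+Pe^{-r}}<r$, and $c^*\to r$ as $P\to\infty$.*
2. *Let $u_1$ be the minimizer in (3) at $\nu=1$. Then $c^*=c(1)$ if and only if $r\,\partial_\rho\psi_{u_1}(P,r)\le\psi_{u_1}(P,r)$. This holds for $P\le1$ and fails for all large $P$.*
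3. *With distortion optimal feedback, no code achieves a sum rate above $n\,c(1)+o(n)$.*

*Remark 2.* By part 1, the high SNR ceiling of the whole system is, to first order, the number of nats in a single user's report. Parts 2 and 3 contrast with the single-user case [1], where random codebooks on the full array are always optimal.

The proof of Theorem 1 has two halves. For the first, fix $\nu$ and use only $n'=\lceil\nu n\rceil$ antennas. Give each user an independent codebook of $\lfloor e^B\rfloor$ independent isotropic unit vectors in $\mathbb C^{n'}$. The user reports the codeword $v$ that maximizes $|v^\dagger h|$, with $h$ restricted to these antennas. Let $\mathcal C_n(\mathcal B_\nu)$ be the sum capacity for a given draw $\mathcal B_\nu$ of the codebooks.

**Theorem 2.** *$\liminf\mathrm E\,\mathcal C_n(\mathcal B_\nu)/n\ge c(\nu)$.*

For the second half, define
$$\Psi_u(P,r)=\max_{0<\nu\le1}\nu\,\psi_u(P,r/\nu).$$

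**Theorem 3.** *For every $u\in(0,1)$, $\limsup\mathcal C_n/n\le\Psi_u(P,r)+\alpha\phi(u)$.*

Proposition 1 in Appendix A shows that the infimum of this bound over $u$ is $c^*$. Theorem 1 follows. The optimality of random codebooks also holds beyond the average.

**Theorem 4.** *If $c(\nu)=c^*$, then $\mathcal C_n(\mathcal B_\nu)/n\to c^*$ in probability.*

### A. Average Performance of Random Codebooks

The code is dirty paper coding with the error treated as noise, as in [10], [11].

Let $v_k$ be the codeword reported by user $k$, and let $V=[v_1\cdots v_m]$. The receiver can rotate the phase of its output, so we may assume $v_k^\dagger h_k\ge0$. Put $\varepsilon=e^{-r/\nu}$. An isotropic $v$ satisfies $\Pr(|v^\dagger h|^2>(1-s)\|h\|^2)=s^{n'-1}$. Hence $v_k^\dagger h_k/\sqrt{n'}\to\sqrt{1-\varepsilon}$ in $L^2$.

Averaged over the codebooks, the pairs $(h_k,v_k)$ are independent and unitarily invariant. Therefore
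$$\mathrm E[h_k|V]=\mu v_k,\qquad\operatorname{Cov}(h_k|V)\preceq\varepsilon_nI+\kappa_nv_kv_k^\dagger,$$
with $\mu^2/n'\to1-\varepsilon$, $\varepsilon_n\to\varepsilon$ and $\kappa_n=o(n)$.

Consider the auxiliary Gaussian broadcast channel with vectors $\mu v_k$ and noise variance $1+\varepsilon_nP$. By uplink–downlink duality [4], there are beamformers $w_k$ of total power $P$ whose dirty paper rates $\mathcal R_k(V)$ add up to
$$\log\det\Big(I+\frac{P\mu^2}{m(1+\varepsilon_nP)}VV^\dagger\Big).\tag{4}$$
The input is $x=\sum_kw_ks_k$ with independent $s_k\sim\mathcal{CN}(0,1)$. Costa's auxiliary variable $U_k$ [28] is $s_k$ plus a linear combination of $s_1,\dots,s_{k-1}$. For a suitable scalar $a_k$, it satisfies $\mathrm E|U_k-a_kY_k|^2=e^{-\mathcal R_k(V)}$.

Use the same variables on the true channel, independently in the $T$ slots of a block. For fixed codebooks, the reports form a finite i.i.d. state known to all terminals, and we use a separate code for each state. Successive Gelfand–Pinsker coding, which is a case of Marton's theorem [29], gives user $k$ the rate $T^{-1}[I(U_k;Y_k)-I(U_k;U_1,\dots,U_{k-1})]$, averaged over states.

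Now average over the codebooks as well, and bound the conditional entropy of $U_k$ given $Y_k$ by a Gaussian entropy. The resulting rate is at least
$$-\mathrm E\log\mathrm E\big[|U_k-a_kY_k|^2\,\big|\,V\big],$$
computed in one slot.

Let $S=\sum_jw_jw_j^\dagger$. Given $V$, the term $(h_k-\mu v_k)^\dagger x$ is uncorrelated with the symbols and the noise. Its variance is at most $\varepsilon_nP+\kappa_nv_k^\dagger Sv_k$. The mean square error therefore exceeds its auxiliary value by a factor of at most $1+\kappa_nv_k^\dagger Sv_k$. The total loss relative to (4) is at most $\kappa_nP\,\mathrm E\|V\|^2=o(n)$.

By the Marchenko–Pastur law and the Verdú–Shamai formula [30], (4) divided by $n$ converges in probability to $\nu\log(1+u\gamma)+\alpha\phi(u)$, where $u$ is the root given after (3). This is $c(\nu)$, and Fatou's lemma proves Theorem 2. ∎

### B. Uniform Bounds for Arbitrary Feedback

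Fix $u\in(0,1)$, $R\ge1$, $L\ge1$ and $\delta>0$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and may depend on these parameters. They are uniform in $N$, the feedback maps, the code, the user and the block. Constants in $O_0(\cdot)$ depend only on $(\alpha,r,P,T)$, and those in $O_R(\cdot)$ may also depend on $R$.

Take a code whose error probabilities are at most $p_e\le1/2$. Fano's inequality gives
$$(1-p_e)\operatorname{Ent}(W_k)\le I(W_k;y_k|H)+1.\tag{5}$$
The mutual information is at most $\frac d2\sum_b\mathrm E\log(1+\|h_{k,b}\|^2\,\mathrm E[\|x_b\|^2|H])$. In particular, $\operatorname{Ent}(W_k)=O(N\log n)$.

#### 1) Truncation and Refinement

Let $s_b=\mathbb 1\{\|x_b\|^2>R\}$, and let $y_k'$ be the output for the input $(1-s_b)x_b$. Couple $y'_k$ to $y_k$ by using the same noise when $s_b=0$ and independent noise otherwise. The chain rule gives
$$I(W_k;y_k|H)\le I(W_k;y_k'|H)+\sum_b\Big(\operatorname{Ent}(s_b)+\Pr(s_b=1)\,I(x_b;y_{k,b}|H,s_b=1)\Big).$$
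Averaged over $k$, the last summand is at most
$$\frac d2\,\mathrm E\Big[s_b\log\Big(1+\frac{\|H_b\|^2}{md}\,\mathrm E[\|x_b\|^2\mid H,s_b]\Big)\Big].$$
The average of $\mathrm Es_b$ over $b$ is at most $dP/R$. Use $\log(1+z)\le4z^{1/4}$ and Hölder's inequality with exponents $2,4,4$. It follows that truncation lowers $\sum_kI(W_k;y_k|H)$ by at most $Nn\,O_0(R^{-1/2})$. From now on we assume $\|x_b\|^2\le R$.

Apply Lemma 1 to the law of $h_{k,b}$ given each value of its report, with independent randomization for different $(k,b)$. Let $F_{k,b}$ consist of the report and the resulting label $J$, and let $F$ collect all of these. Define
$$\hat h_{k,b}=\mathrm E[h_{k,b}|F],\qquad e_{k,b}=h_{k,b}-\hat h_{k,b},\qquad\Sigma_{k,b}=2\operatorname{Cov}(e_{k,b}|F).$$
Given $F$, the errors are independent of each other and of the messages and inputs. They are $L$-sub-Gaussian and satisfy (2). Moreover, $I(W_k;y_k|H)=I(W_k;y_k|F,e_k)$.

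The feedback rate limits how small $\Sigma_{k,b}$ can be. On a cell of probability $q$, the density of $h$ is at most $\pi^{-n}e^{-\|h\|^2}/q$. Its differential entropy is thus at least $n\log\pi+\mathrm E[\|h\|^2|F]+\log q$. It is also at most $n\log(\pi e)+\frac12\log\det\Sigma$.

The negative log-probability of a report exceeds $B+s$ with probability at most $e^{-s}$. The label adds at most $2n/L$ nats of entropy, and $\mathrm E|\|h\|^2-n|\le\sqrt n$. Hence
$$\mathrm E\big(-\tfrac12\log\det\Sigma_{k,b}-B\big)_+\le2n/L+\sqrt n+1.\tag{6}$$

#### 2) A Common Genie

Split the noise as $z=z'+z''$, with independent parts of covariance $I/2$. Put
$$U_{k,b}=[\hat h_{k,b}]^\top x_b+z'_{k,b},\qquad V_k=\big(W_k,(U_{k,b},y_{k,b},e_{k,b})_b\big).$$
Let $\theta_b=t_bx_b+\sqrt{t_b}\,g_b$, where the $t_b$ are uniform on $[\delta n,2\delta n]$ and the $g_b$ are standard Gaussian, all independent. For a set $\mathcal A$ of users, define the genie
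$$G=\big((t_b,\theta_b)_b,\ (V_k)_{k\in\mathcal A}\big).$$

We choose $\mathcal A$ so that no further $V_k$ changes the first two conditional moments of the input by much. Consider the unit vectors and matrices
$$\check x_b=\frac{(x_b,\sqrt R,\sqrt{R-\|x_b\|^2})}{\sqrt{2R}},\qquad\varrho_b=\mathrm E[\check x_b\check x_b^\top|F,G].$$
The potential $-N^{-1}\sum_b\mathrm E\operatorname{tr}\varrho_b\log\varrho_b$ lies in $[0,\log(nd+2)]$. Start with $\mathcal A$ empty, and add a user whenever this lowers the potential by more than $n^{-1/2}$. The process stops with $|\mathcal A|=O(\sqrt n\log n)$.

Let $\varrho_b^k=\mathrm E[\check x_b\check x_b^\top|F,G,V_k]$. Its conditional mean given $(F,G)$ is $\varrho_b$. The decrease caused by adding $k$ is therefore the average relative entropy of $\varrho_b^k$ with respect to $\varrho_b$. By (F3),
$$\frac1N\sum_b\mathrm E\|\varrho_b^k-\varrho_b\|_1^2\le2n^{-1/2}\qquad\text{for every }k.\tag{7}$$

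The $V_k$ are independent given $(W,F)$. Each satisfies $I(W;V_k|F)=O(N\log n)$, by the bound on $\operatorname{Ent}(W_k)$ and the Gaussian capacity bound for $(U_{k,b},y_{k,b})$. Together with (F1), this gives
$$I(W;G|F)\le Nn\,(\delta R+o(1)).\tag{8}$$

#### 3) The Quantization Error Acts as Gaussian Noise

Let $\bar x_b=\mathrm E[x_b|F,G]$ and $S_b=\operatorname{Cov}(x_b|F,G)+n^{-2}I$. Define the symmetric $d\times d$ matrix $\Gamma_{k,b}\succeq0$ by
$$\operatorname{tr}(\Lambda\Gamma_{k,b})=\operatorname{tr}\big(S_b(\Sigma_{k,b}\circ\Lambda)\big)\quad\text{for all symmetric }\Lambda.\tag{9}$$
Set $\tilde y_{k,b}=U_{k,b}+z''_{k,b}+\Gamma_{k,b}^{1/2}g_{k,b}$, with new independent standard Gaussian vectors $g_{k,b}$.

**Lemma 2.** *For $k\notin\mathcal A$,*
$$I(W_k;y_k|F,G,e_k)\le I(W_k;\tilde y_k|F,G)+N\,o(1).$$

*Proof.* Drop the index $k$. We replace $y_b$ by $\tilde y_b$ one block at a time. Let
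$$V^b=\big(W_k,\ U_1,\dots,U_b,\ (y_j,e_j)_{j>b}\big).$$
Let $\bar x_b'$ and $S_b'$ be the mean and covariance of $x_b$ given $(F,G,V^b)$. Since $V^b$ is a function of $V_k$, (7) and Jensen's inequality give
$$\frac1N\sum_b\mathrm E\big(\|\bar x_b'-\bar x_b\|+\|S_b'-S_b\|_1\big)=o(1).\tag{10}$$

Fix $\lambda\in\mathbb R^d$ and put $a=[e_b]\lambda$. Condition on $F$, on $V^b$, and on all of $G$ except $(t_b,\theta_b)$. Then $x_b$ has finite support, the variables $x_b,t_b,g_b,a$ are independent, and $a$ is $L\|\lambda\|^2$-sub-Gaussian.

Theorem 5 in Appendix B now gives $\mathrm E\|S_b'\|_F^2=O(1/n)$ and
$$\mathrm E\Big|\,\mathrm E\big[e^{ia\cdot(x_b-\bar x_b')}\,\big|\,F,G,V^b,e_b\big]-e^{-a^\top S_b'a/2}\Big|=o(1).$$
By (2), we may replace $a^\top S_b'a$ by $\operatorname{tr}(\operatorname{Cov}(a|F)S_b')$. By (10), on average over $b$, we may then replace $\bar x_b'$ and $S_b'$ by $\bar x_b$ and $S_b$. The exponent becomes $-\lambda^\top\Gamma_b\lambda/2$.

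Let $\xi_b=[e_b]^\top(x_b-\bar x_b)$, and let $\mathcal L_b$ be its law given $(F,G,V^b,e_b)$. Integrate the preceding estimate against a Gaussian weight in $\lambda$. This shows that $\mathcal L_b$ is close to $\mathcal N(0,\Gamma_b)$, on average, in a metric for weak convergence.

Both $\mathrm E\|\xi_b\|^4$ and $\|\Gamma_b\|$ are $O(1)$. The laws on $\mathbb R^d$ with a given bound on the fourth moment form a compact set for the quadratic Wasserstein distance $\mathsf W_2$, and on that set the two metrics are uniformly equivalent. The fourth moment bound also makes $\mathsf W_2^2$ uniformly integrable. Hence
$$\frac1N\sum_b\mathrm E\,\mathsf W_2^2\big(\mathcal L_b,\mathcal N(0,\Gamma_b)\big)=o(1).\tag{11}$$

Let $I_b=I(W_k;\tilde y_{\le b},y_{>b}|F,G,e_{>b})$. Conditioning also on $e_b$ does not change $I_b$, since given $F$ it is independent of all the variables involved. Thus, with $O=(F,G,\tilde y_{<b},y_{>b},e_{\ge b})$,
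$$I_{b-1}-I_b=I(W_k;y_b|O)-I(W_k;\tilde y_b|O).$$
Up to the $O$-measurable shift $[e_b]^\top\bar x_b$, the output $y_b$ equals $U_b+\xi_b+z_b''$.

Couple $\xi_b$ optimally with a $\mathcal N(0,\Gamma_b)$ vector, conditionally on $(F,G,V^b,e_b)$. The variables $O,W_k,U_b$ are functions of this conditioning and of independent noises, so the coupling preserves both joint laws. Apply (F2) with noise $z_b''$, once given $O$ and once given $(O,W_k)$. This yields
$$|I_{b-1}-I_b|\le2\sqrt{2d\,\mathrm E\,\mathsf W_2^2\big(\mathcal L_b,\mathcal N(0,\Gamma_b)\big)}.$$
Sum over $b$ and use (11). ∎

#### 4) Sato's Bound and Duality

Consider one block and drop its index. For $d\times d$ matrices $\Lambda_k\succeq0$, put
$$A_k=[\hat h_k]\Lambda_k[\hat h_k]^\top,\qquad K=\sum_k\Sigma_k\circ\Lambda_k,$$
$$\mathcal J(\Lambda)=\log\det\Big(I+K+\sum_kA_k\Big)-\log\det(I+K).$$
Let $\mathcal J^*(p)$ be the maximum of $\mathcal J$ subject to $\sum_k\operatorname{tr}\Lambda_k\le p$.

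**Lemma 3.** *Let $S\succ0$ and define $\Gamma_k$ by (9). There is $\Omega\succ0$ with $[\hat h_k]^\top\Omega[\hat h_k]\preceq I+\Gamma_k$ for all $k$, and*
$$\log\det(I+\Omega^{-1}S)\le\mathcal J^*(\operatorname{tr}S)+\operatorname{tr}S.$$

*Proof.* Minimize the left side subject to the stated constraints and $\Omega\preceq I$. A minimizer exists because the objective diverges at singular $\Omega$. The constraints are strictly feasible, so there are Lagrange multipliers $\Lambda_0',\dots,\Lambda_m'\succeq0$. With $D_1=(\Omega+S)^{-1}$, stationarity and complementary slackness read
$$\Omega^{-1}-D_1=A:=\Lambda_0'+\sum_{k\ge1}[\hat h_k]\Lambda_k'[\hat h_k]^\top,$$
$$\operatorname{tr}(\Omega A)=\sum_{k\ge0}\operatorname{tr}\Lambda_k'+\sum_{k\ge1}\operatorname{tr}(\Lambda_k'\Gamma_k).$$
Let $\mu=\sum_{k\ge0}\operatorname{tr}\Lambda_k'/\operatorname{tr}S>0$ and $D_2=\mu I+\sum_{k\ge1}\Sigma_k\circ\Lambda_k'$. Then $\operatorname{tr}(SD_2)=\operatorname{tr}(\Omega A)=\operatorname{tr}(SD_1)$.

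The function $D\mapsto\log\det(D+A)-\log\det D$ is convex: its second derivative in a direction $X$ is $\operatorname{tr}(D^{-1}X)^2-\operatorname{tr}((D+A)^{-1}X)^2\ge0$. At $D_1$ it has value $\log\det(I+\Omega^{-1}S)$ and gradient $-S$. Its value at $D_2$ is therefore no smaller.

Put $\Lambda_k=\Lambda_k'/\mu$, so that $\sum_{k\ge0}\operatorname{tr}\Lambda_k=\operatorname{tr}S$. The value at $D_2$ is then at most $\mathcal J(\Lambda)+\operatorname{tr}\Lambda_0$. ∎

Apply the lemma to each $S_b$, and let $\zeta_b$ be $x_b$ plus fresh noise of law $\mathcal N(0,\Omega_b)$. Given $(F,G)$, each $\tilde y_k$ can be simulated from $\zeta$ by applying $[\hat h_{k,b}]^\top$ and adding Gaussian noise. Lemma 2 gives
$$I(W_k;y_k|F,e_k)\le I(W_k;G,\zeta|F)+N\,o(1).$$
This also holds for $k\in\mathcal A$, since then $G$ contains $W_k$.

The messages are independent given $F$, so $\sum_kI(W_k;G,\zeta|F)\le I(W;G,\zeta|F)$. By (8), the Gaussian maximum entropy bound and Lemma 3,
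$$\sum_kI(W_k;y_k|H)\le\frac12\sum_b\mathrm E\,\mathcal J_b^*(\operatorname{tr}S_b)+Nn\,(\delta R+o(1)).\tag{12}$$

#### 5) Optimization over the Feedback

**Lemma 4.** *For any block and any random variable $p\in[0,R+1]$,*
$$\mathrm E\,\mathcal J^*(p)\le nd\,\big(\Psi_u(\mathrm Ep/d,r)+\alpha\phi(u)+O_R(L^{-1/4})+o(1)\big).$$

*Proof.* Let $F=(F_1,\dots,F_m)$ now refer to this block. Only the joint law of $(F,p)$ matters, so we may take $p$ independent of the channels given $F$. Let $\Lambda$ be a maximizer, and put $\eta=L^{-1/2}$.

*Step 1: removing atypical users.* Set $\Lambda_k=0$ unless
$$-\tfrac12\log\det\Sigma_k\le B+\eta n\quad\text{and}\quad\operatorname{tr}\Lambda_k\le1/(\eta n).\tag{13}$$
By (6) and the trace constraint, the expected number of users removed is $O_R(\eta n)$ for large $n$.

Removing them from $K$ increases $\mathcal J$. Removing the sum $A'$ of their matrices $A_k$ costs at most
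$$\log\det(I+A')\le\sqrt{\operatorname{rank}A'\cdot\operatorname{tr}A'}.$$
Since $\mathrm E\max_k\|\hat h_k\|^2\le\mathrm E\|H_b\|^2$, the expected cost is $O_R(\sqrt\eta\,n)$.

Round each remaining $\Lambda_k$ to a fixed $n^{-3}$-net of the positive semidefinite matrices with trace at most $1/(\eta n)$. This changes $\mathrm E\mathcal J$ by $o(1)$. The rounded $\Lambda$ has entropy $O(n\log n)$.

*Step 2: the choice of $\Lambda$ reveals little about any one channel.* Define
$$\bar A_k=(I-\Sigma_k)\circ\Lambda_k,\qquad Q=\sum_kI\circ\Lambda_k .$$
Then $\|\bar A_k\|=O(1/n)$ and $\sum_k\bar A_k=Q-K$.

Sample a set $\mathcal S$ of users, each independently with probability $n^{-1/2}$. The variable $\omega=(\Lambda,\mathcal S,(F_j)_{j\in\mathcal S})$ has entropy $O(n^{3/2})$. For fixed weights $w_j\in[0,1]$, (F5) gives
$$\mathrm E\Big[\Big\|\sum_jw_j\Sigma_j\circ\Lambda_j-\sqrt n\sum_{j\in\mathcal S}w_j\Sigma_j\circ\Lambda_j\Big\|\ \Big|\ F,\Lambda\Big]=o(1).\tag{14}$$

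We claim that if $0\preceq\Theta_k\preceq I$ is a function of $(\omega,F_1,\dots,F_{k-1})$, then
$$\mathrm E\sum_k\operatorname{tr}\Theta_k(A_k-\bar A_k)\le o(n).\tag{15}$$
Define the symmetric matrix $\Xi_k$ by $h^\top\Xi_kh=\operatorname{tr}(\Theta_k[h]\Lambda_k[h]^\top)$, so $\|\Xi_k\|=O(1/n)$. Conditioning on $(F,\Lambda,\mathcal S)$ shows that the $k$th term of (15) has the same mean as $h_k^\top\Xi_kh_k-\frac12\operatorname{tr}\Xi_k$.

For a deterministic $\Xi_k$, this Gaussian quadratic form has logarithmic moment generating function $O(s^2/n)$ at $s=n^{3/4}$. The Donsker–Varadhan inequality therefore bounds the mean by $I(h_k;\Xi_k)/s+O(s/n)$. The pairs $(h_k,F_k)$ are independent, so
$$\sum_kI(h_k;\Xi_k)\le\sum_kI\big(h_k,F_k;\omega\,\big|\,(h_j,F_j)_{j<k}\big)\le\operatorname{Ent}(\omega).$$
This proves (15), with the bound $O(n^{3/4})$.

Let $\hat K$ be the sampled version of $K$ in (14). Apply (15) with every $\Theta_k$ equal to the projection on the positive eigenspace of $\hat K-Q$. Since $A_k\succeq0$, (14) and (15) give
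$$\mathrm E\operatorname{tr}(K-Q)_+=o(n).\tag{16}$$

*Step 3: replacing $A_k$ by $u\bar A_k$.* Let
$$M_k=I+K+\sum_{j<k}A_j+u\sum_{j>k}\bar A_j.$$
Each $\Sigma_j\circ\Lambda_j$ appears in $M_k$ with weight $1$ or $1-u$, so $M_k\succeq I$. The matrix $A_k$ has rank at most $d$, and $\log(1+z)\le uz+\phi(u)$. Also $\|\bar A_k\|_F^2=O(1/n)$. Hence
$$\log\det(M_k+A_k)-\log\det(M_k+u\bar A_k)\le d\phi(u)+u\operatorname{tr}M_k^{-1}(A_k-\bar A_k)+O(1/n).$$
The left side telescopes in $k$.

Replace the weighted sum of the $\Sigma_j\circ\Lambda_j$ in $M_k$ by its sampled version, and call the result $\hat M_k$. It satisfies $\hat M_k\succeq I$ and depends only on $(\omega,F_1,\dots,F_{k-1})$. Since $\mathrm E\|A_k-\bar A_k\|_1=O(1)$, (14) shows that this replacement changes each expected trace by $o(1)$. Now (15) with $\Theta_k=\hat M_k^{-1}$ gives
$$\mathrm E\,\mathcal J\le\mathrm E\,\Delta(K,Q)+md\,\phi(u)+o(n),\tag{17}$$
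where
$$\Delta(K,Q)=\log\det(I+uQ+(1-u)K)-\log\det(I+K).$$

*Step 4: the extremal inequality.* Add a fictitious user with $\Sigma_0=I$ and $\Lambda_0=\eta I$. This changes $\Delta$ by at most $\eta nd$, leaves $K-Q$ unchanged, and makes $K,Q\succeq\eta I$.

Write $Q=\sum_{a=1}^Tp_a\Pi_a$ with $\Pi_a=I_n\otimes\pi_a$, where the $\pi_a$ project on orthogonal complex lines of $\mathbb C^T$. Each $\Pi_a$ has real rank $2n$. By (1), $\sum_k\operatorname{tr}(\pi_a\Lambda_k)=2p_a$. In particular, the average of the $p_a$ is at most $p/d+\eta+o(1)$.

Let $\bar\Sigma=Q^{-1/2}KQ^{-1/2}$. The map $(\Sigma_k)_k\mapsto\bar\Sigma$ sends identity matrices to the identity. The operator Jensen inequality, (1) and (13) therefore give
$$\operatorname{tr}\Pi_a(-\log\bar\Sigma)\le\frac1{p_a}\sum_k\big(-\tfrac12\log\det\Sigma_k\big)\operatorname{tr}(\pi_a\Lambda_k)\le2(B+\eta n).\tag{18}$$

Cap the eigenvalues of $\bar\Sigma$ at one, and write the result as $\Sigma^-=\sum_ie^{-\rho_i}v_iv_i^\top$ with orthonormal $v_i$ and $\rho_i\ge0$. Define
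$$r_a=\frac1{2n}\sum_i\|\Pi_av_i\|^2\rho_i.$$
Capping raises the left side of (18) by at most $\operatorname{tr}(\bar\Sigma-I)_+\le\eta^{-1}\operatorname{tr}(K-Q)_+$. By (16), $\mathrm E(r_a-r)_+\le\eta+o(1)$.

The function $\Delta$ is nonincreasing in $K$, because its gradient is
$$\Big(\frac{I+uQ}{1-u}+K\Big)^{-1}-(I+K)^{-1}\preceq0.$$
We may thus replace $K$ by $Q^{1/2}\Sigma^-Q^{1/2}$. Factor $I+Q$ out of both determinants and expand the logarithms. With $\tilde Q=Q(I+Q)^{-1}$, this gives
$$\Delta\le\sum_{j\ge1}\frac{1-(1-u)^j}{j}\operatorname{tr}\big(\tilde Q(I-\Sigma^-)\big)^j .$$
All coefficients are positive, so the Lieb–Thirring inequality applies term by term. Summing the resulting scalar series,
$$\Delta\le\sum_{a,i}\|\Pi_av_i\|^2\,\psi_u(p_a,\rho_i).$$

By Proposition 1, $\Psi_u\ge\psi_u$, and $\Psi_u$ is concave, nondecreasing and 1-Lipschitz in each variable separately. Concavity in the second variable gives $\Delta\le2n\sum_a\Psi_u(p_a,r_a)$. Replace $r_a$ by $r$ using the Lipschitz bound, and then use concavity in the first variable. The result is
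$$\mathrm E\Delta\le nd\,\big(\Psi_u(\mathrm Ep/d,r)+2\eta+o(1)\big).$$
Together with (17) and Step 1, this proves the lemma. ∎

#### 6) Proof of Theorem 3

The average of $\mathrm E\operatorname{tr}S_b$ over $b$ is at most $dP+o(1)$. Combine (5), the truncation bound, (12), Lemma 4 and the concavity of $\Psi_u$ in $P$. Letting $N\to\infty$ and $p_e\to0$, we obtain
$$\frac{\mathcal C_n}n\le\Psi_u(P,r)+\alpha\phi(u)+O_0(R^{-1/2})+O_R(L^{-1/4})+\delta R+o(1).$$
Let $n\to\infty$, then $\delta\to0$ and $L\to\infty$, and finally $R\to\infty$. ∎

### C. Asymptotic Optimality of the Random Codebooks

Suppose $c(\nu)=c^*$. The variable $\mathcal C_n-\mathcal C_n(\mathcal B_\nu)$ is nonnegative, and its mean is $o(n)$ by Theorems 1 and 2. Markov's inequality proves Theorem 4. ∎

## V. A Numerical Example

Take as many users as antennas and one feedback bit per antenna, so $\alpha=1$ and $r=\log2$. At 20 dB, formula (3) gives $c(1)\approx0.573$ and $c(1/4)\approx0.630$ nats per antenna. In the large system limit, describing a quarter of the array thus beats every code that uses distortion optimal feedback on the whole array. As $P\to\infty$, $c(1)$ tends to about $0.580$, while $c^*$ tends to $\log2\approx0.693$.

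## VI. Conclusion

We found the large system sum capacity of the MIMO broadcast channel with finite rate feedback, together with an optimal feedback rule. To first order, no shaping of the quantization cells improves on random codebooks over a subarray of the right size. Coherence lengths comparable to the array size, and feedback with memory, are not settled here.

## Appendix

### A. Properties of the Rate Functions

**Proposition 1.** *Fix $u\in(0,1)$.*

1. *For $P>0$ there is $\rho^*(P)\ge0$ such that $\psi_u(P,\rho)/\rho$ strictly increases for $\rho<\rho^*$ and strictly decreases for $\rho>\rho^*$. We have $\rho^*=0$ if and only if $(1-u)P\le1$.*
2. *$\Psi_u\ge\psi_u$, and $\Psi_u$ is concave, nondecreasing and 1-Lipschitz in each variable separately.*
3. *$c^*=\inf_{0<u<1}\{\Psi_u(P,r)+\alpha\phi(u)\}$.*

*Proof.* Drop the subscript $u$ and write $\varepsilon=e^{-\rho}$.

1) Put
$$a=\frac{P\varepsilon}{1+P\varepsilon},\qquad b=\frac{(1-u)P\varepsilon}{1+uP+(1-u)P\varepsilon}.$$
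Then $\partial_\rho\psi=a-b\in(0,1)$ and $\partial_\rho^2\psi=(a-b)(a+b-1)$. The sum $a+b$ decreases from $(2-u)P/(1+P)$ to zero. So $\psi$ is convex and then concave, and the convex part is absent exactly when $(1-u)P\le1$. Since $\psi$ is bounded and vanishes at $\rho=0$, the claim follows.

2) We have $\Psi(P,r)=r\max_{\rho\ge r}\psi(P,\rho)/\rho$. As a function of $r$, it follows the tangent line through the origin up to $\rho^*$, and equals $\psi$ afterwards. This proves the assertions in $r$. Since $0\le\partial_P\psi\le1$, only concavity in $P$ remains.

Let $\beta(s)=(1-e^{-s})/s$ and $y=\psi(P,\rho)$. Direct differentiation gives
$$\frac{\rho\,\partial_\rho\psi}{\psi}=\frac{\varepsilon(1+\gamma)\beta(y)}{\beta(\rho)},\qquad\partial_P\psi=\frac{ue^{-y}\big(1-\varepsilon(1+\gamma)\big)^2}{\rho\,\beta(\rho)}.\tag{19}$$
The factor $(1+\gamma)\beta(y)=\frac{1+\gamma}{1+u\gamma}\cdot\frac{e^y-1}y$ increases with $P$. Hence $\rho^*$ is nondecreasing in $P$.

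Fix $r>0$ and let $\lambda(P)=\Psi(P,r)/r\in(0,1)$. The maximizer $\rho=\max(r,\rho^*)$ is unique. So $\lambda$ is continuously differentiable, with $\lambda'=\partial_P\psi/\rho$. On the interval where $\rho^*\le r$, the derivative $\lambda'$ decreases, because $\psi$ is concave in $P$.

Elsewhere, the first expression in (19) equals one and $y=\lambda\rho$. Substituting into the second expression,
$$\sqrt{\frac{\lambda'}u}=\frac{y/2}{\sinh(y/2)}\cdot\frac{\beta(\lambda\rho)-\beta(\rho)}{\rho\sqrt{\beta(\rho)}}.$$
All of $\lambda,\rho,y$ are nondecreasing in $P$. The first factor decreases in $y$, and the second decreases in $\lambda$. It remains to show that the second factor is nonincreasing in $\rho$. It equals
$$\int_0^1k(w)e^{-\rho w}dw\ \Big/\Big(\int_0^1e^{-\rho w}dw\Big)^{1/2},\qquad k(w)=\min(w/\lambda,1)-w.$$

Let $w$ have density proportional to $e^{-\rho w}$ on $[0,1]$, with first two moments $\mu_1,\mu_2$. The ratio $k(w)/(1-w)$ is nondecreasing. The logarithmic derivative in $\rho$ of the second factor is therefore
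$$\frac{\mu_1}2-\frac{\mathrm E\,wk(w)}{\mathrm E\,k(w)}\le\frac{\mu_1}2-\frac{\mu_1-\mu_2}{1-\mu_1}.$$
This is nonpositive if $2\mu_2\le\mu_1+\mu_1^2$.

The density decreases and $\int_0^1w(w-\frac23)\,dw=0$, so $\mu_2\le\frac23\mu_1$. Also $\mathrm E[w-s\,|\,w>s]\le\mu_1$, so $\mu_2=2\int_0^1\mathrm E(w-s)_+\,ds\le2\mu_1^2$. Adding these two bounds with weights $\frac32$ and $\frac12$ gives the required inequality.

3) Extend $\nu\psi(P,r/\nu)$ continuously by zero at $\nu=0$. The expression in (3) is convex in $\log u$, and by part 1 it is quasiconcave in $\nu\in[0,1]$. Sion's minimax theorem allows the maximum and the infimum to be exchanged. ∎

### B. A Central Limit Theorem for Sub-Gaussian Directions

Fix $d,R,L,\delta$. Let the following be independent:

- $x\in\mathbb R^{nd}$, with finite support and $\|x\|^2\le R$;
- $a\in\mathbb R^{nd}$, which is $L$-sub-Gaussian;
- $t$, uniform on $[\delta n,2\delta n]$;
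- $g$, a standard Gaussian vector.

Put $\theta=tx+\sqrt t\,g$. Write $\mathrm E_\theta$ for the expectation over $x$ given $(t,\theta)$. Let $\tilde x=x-\mathrm E_\theta x$ and $S=\mathrm E_\theta\tilde x\tilde x^\top$.

**Theorem 5.** *We have $\mathrm E\|S\|_F^2\le R/(\delta n)$. Moreover, uniformly in the laws of $x$ and $a$,*
$$\mathrm E\,\big|\mathrm E_\theta e^{ia\cdot\tilde x}-e^{-a^\top Sa/2}\big|\to0\qquad(n\to\infty).$$

The proof first shows that the conditional characteristic function, as a function of $a$, lies near a space of bounded dimension. Such a function is nearly insensitive to moving $\theta$ in the direction $a$. That insensitivity is Stein's equation for the Gaussian law.

Below, $L^2(a)$ denotes $L^2$ of the law of $a$.

**Lemma 5.** *Let $\ell,\eta>0$. There is a subspace $\mathcal V\subset L^2(a)$, spanned by real functions and of dimension bounded in terms of $d,R,L,\ell,\eta$, with the following property. For every $(\ell/n)$-sub-Gaussian $w$ with $\|w\|\le2\sqrt R$, the function $a\mapsto\mathrm E_we^{ia\cdot w}$ is within distance $\eta$ of $\mathcal V$.*

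*Proof.* The variable $a\cdot w$ has $L^p$ norm $O(\sqrt p)$. A Taylor polynomial of bounded degree thus approximates the exponential to within $\eta/2$. It suffices to treat each function $f_j(a)=\mathrm E_w(a\cdot w)^j$ separately.

Let primes denote independent copies. The sub-Gaussian bounds give
$$\mathrm E|w\cdot w'|^j=O(n^{-j/2}),\qquad\mathrm E(a\cdot a')^{2j}=O(n^j).$$
Hence the operator $\mathcal T_j$ on $L^2(a)$ with kernel $(a\cdot a'/\sqrt n)^j$ has bounded Hilbert–Schmidt norm. For real $f\in L^2(a)$, the Cauchy–Schwarz inequality for tensors gives
$$\langle f,f_j\rangle^2\le\big\|\mathrm Ef(a)a^{\otimes j}\big\|^2\,\big\|\mathrm Ew^{\otimes j}\big\|^2\le O(1)\,\langle f,\mathcal T_jf\rangle .$$

Take $f$ to be the component of $f_j$ orthogonal to the top $M$ eigenfunctions of $\mathcal T_j$. The remaining eigenvalues are $O(M^{-1/2})$, so $\|f\|^2=O(M^{-1/2})$. These eigenfunctions do not depend on $w$. Choose $M$ large. ∎

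*Proof of Theorem 5.* The first assertion follows by integrating (F1) over $t$. For the second, fix $z\in[0,1]$ and let $\chi(\theta,a)=\mathrm E_\theta e^{iza\cdot\tilde x}$, suppressing $t$. All bounds below are uniform in $z$.

*Step 1: $\chi(\theta,\cdot)$ is close to $\mathcal V$.* Apply Lemma 1, with parameter $\ell/n$, to the posterior law of $x$. This gives a label $J$ with $\operatorname{Ent}(J|t,\theta)\le2Rn/\ell$. Let $\mu_J=\mathrm E_\theta[\tilde x|J]$.

For fixed $t$, continue the observation process of (F1) for an additional time $s$. Then
$$\frac s2D(t+s)\le I(x;\theta_{t+s}|\theta_t)\le\operatorname{Ent}(J|\theta_t)+\frac s2\big(D(t)-\mathrm E\|\mu_J\|^2\big).$$
The function $D$ is nonincreasing and bounded by $R$. Averaging over $t$ and taking $s=n/\sqrt\ell$ gives
$$\mathrm E\|\mu_J\|^2\le\frac{Rs}{\delta n}+\frac{4Rn}{\ell s}=O(\ell^{-1/2}).$$

Given $(t,\theta,J)$, the vector $z(\tilde x-\mu_J)$ satisfies the hypotheses of Lemma 5. Removing the shift $\mu_J$ changes its characteristic function by $O(\|\mu_J\|)$ in $L^2(a)$.

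Let $f_1,\dots,f_M$ be a real orthonormal basis of $\mathcal V$. Write
$$\chi(\theta,a)=\sum_jc_j(\theta)f_j(a)+\chi^\perp(\theta,a),\qquad c_j(\theta)=\mathrm E_{a'}\chi(\theta,a')f_j(a').$$
The distance to $\mathcal V$ is convex, so averaging over $J$ gives
$$(\mathrm E|\chi^\perp|^2)^{1/2}\le\eta+O(\ell^{-1/4}).\tag{20}$$
In (20) and below, implied constants do not depend on $\ell$ or $\eta$.

*Step 2: the derivative in the direction $a$ is small.* The posterior is the prior weighted by $\exp(\theta\cdot x-t\|x\|^2/2)$. Hence $\nabla_\theta\mathrm E_\theta x=S$ and
$$\nabla_\theta\chi=\mathrm E_\theta[\tilde xe^{iza\cdot\tilde x}]-iz\chi\,Sa.\tag{21}$$
It follows that $\|\nabla c_j\|\le\|S\|^{1/2}+O(\|S\|_F)=O(\|S\|_F^{1/2})$.

Let $\partial=a\cdot\nabla_\theta$. Since $a$ is sub-Gaussian and independent of $(t,\theta)$,
$$\mathrm E|\partial c_j|^4=O(\mathrm E\|S\|_F^2)=O(1/n).\tag{22}$$
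Both $\partial\chi$ and $\partial^2\chi$ are bounded by polynomials in the posterior moments of $|a\cdot\tilde x|$. They are therefore bounded in every $L^p$, and so is $a\cdot g/\sqrt t$.

Gaussian integration by parts in $g$ gives
$$\mathrm E|\partial\chi|^2=\sum_j\mathrm E\big[f_j(a)\,\partial c_j\,\overline{\partial\chi}\big]+\mathrm E\Big[\chi^\perp\Big(\frac{a\cdot g}{\sqrt t}\,\overline{\partial\chi}-\overline{\partial^2\chi}\Big)\Big].$$
By Hölder's inequality, (20) and (22), the right side is $O(Mn^{-1/4}+\eta+\ell^{-1/4})$. Let $n\to\infty$, and then $\eta\to0$ and $\ell\to\infty$. We obtain $\mathrm E|\partial\chi|^2\to0$.

*Step 3: solving Stein's equation.* Put $\sigma^2=a^\top Sa$. By (21),
$$i\,\partial\chi=\frac{d\chi}{dz}+z\sigma^2\chi .$$
Since $\chi=1$ at $z=0$, integration gives
$$\big|\chi|_{z=1}-e^{-\sigma^2/2}\big|\le\int_0^1|\partial\chi|\,dz .$$
Take expectations and use Step 2. ∎

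### C. Proof of Corollary 1

1) Letting $u\uparrow1$ in (3) gives $c(\nu)\le\nu\log\frac{1+P}{1+Pe^{-r/\nu}}$. The logarithm is concave in $r/\nu$ and vanishes at zero. The right side is therefore largest at $\nu=1$.

For fixed $\nu$, as $P\to\infty$,
$$c(\nu)\to\min_u\big\{\nu\log(1-u+ue^{r/\nu})+\alpha\phi(u)\big\}\ge r+\inf_u\{\nu\log u+\alpha\phi(u)\}.$$
The last infimum tends to zero as $\nu\to0$. Hence $c^*\to r$.

2) If the stated inequality holds, Proposition 1 gives $r\ge\rho^*$. Then $\Psi_{u_1}(P,r)=\psi_{u_1}(P,r)$, so $c^*\le c(1)$. If it fails, then $c'(1)=\psi_{u_1}-r\,\partial_\rho\psi_{u_1}<0$, and a smaller $\nu$ is better.

For $P\le1$ we have $\rho^*=0$. As $P\to\infty$, the limit of $c(1)$ displayed above is strictly below $r$, while $c^*\to r$.

3) Put $\varepsilon=e^{-r}$ and follow the proof of Theorem 3. The refined error has variance $O(L)$ along the complex line of $v_k$. Distortion optimality therefore gives $\frac1m\sum_k\mathrm E\operatorname{tr}\Sigma_k\le2n(\varepsilon+o(1))$. Extend $\phi$ to $(0,\infty)$ by the same formula. With (6),
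$$\frac1m\sum_k\mathrm E\operatorname{tr}\phi(\Sigma_k/\varepsilon)\le4n/L+o(n).$$
Since $\phi(z)\ge(\sqrt z-1)^2$, the Cauchy–Schwarz inequality gives $\frac1m\sum_k\mathrm E\|\Sigma_k-\varepsilon I\|_1=O_0(\eta n)$ for large $n$, where $\eta=L^{-1/2}$.

In Step 1 of Lemma 4, also remove the users with $\|\Sigma_k-\varepsilon I\|_1>\sqrt\eta\,n$. This costs $O_R(\eta^{1/4}n)$. The remaining users satisfy $\|K-\varepsilon Q\|_1=O_R(\sqrt\eta\,n)$, so in Step 4
$$\Delta(K,Q)\le2n\sum_a\psi_u(p_a,r)+O_R(\sqrt\eta\,n).$$
The function $\psi_u$ is concave in $P$. The proof of Theorem 3 thus holds with $\psi_u$ in place of $\Psi_u$. Minimizing over $u$ gives $c(1)$. ∎

## References

[1] W. Dai, Y. Liu and B. Rider, "The effect of finite rate feedback on CDMA signature optimization and MIMO beamforming vector selection," arXiv:cs/0612078.

[2] W. Santipach and M. L. Honig, "Capacity of a multiple-antenna fading channel with a quantized precoding matrix," *IEEE Trans. Inf. Theory*, 2009.

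[3] G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, 2003.

[4] P. Viswanath and D. Tse, "Sum capacity of the vector Gaussian broadcast channel and uplink-downlink duality"; S. Vishwanath, N. Jindal and A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," both in *IEEE Trans. Inf. Theory*, 2003.

[5] W. Yu and J. M. Cioffi, "Sum capacity of Gaussian vector broadcast channels," *IEEE Trans. Inf. Theory*, 2004.

[6] C. Guthy, W. Utschick and M. L. Honig, "Large system analysis of sum capacity in the Gaussian MIMO broadcast channel," *IEEE J. Sel. Areas Commun.*, 2013.

[7] N. Jindal, "MIMO broadcast channels with finite rate feedback," *IEEE Trans. Inf. Theory*, 2006.

[8] W. Dai, Y. Liu, B. Rider and W. Gao, "How many users should be turned on in a multi-antenna broadcast channel?" arXiv:0805.1442.

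[9] S. Wagner, R. Couillet, M. Debbah and D. Slock, "Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback," arXiv:0906.3682.

[10] S. Yang and J.-C. Belfiore, "The impact of channel estimation error on the DPC region of the two-user Gaussian broadcast channel," *Proc. Allerton Conf.*, 2005.

[11] C. S. Vaze and M. K. Varanasi, "A large-system analysis of the imperfect-CSIT Gaussian broadcast channel with a DPC-based transmission strategy," arXiv:1002.1531.

[12] A. Lapidoth, S. Shamai and M. Wigger, "On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information," *Proc. Allerton Conf.*, 2005.

[13] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty," *IEEE Trans. Inf. Theory*, 2016.

[14] Y. Song, T. Yang, K. Zhi, S. Li and G. Caire, "Prior-aided masked vector quantization CSI feedback for FDD massive MIMO systems," arXiv:2609.17769.

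[15] R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," arXiv:1811.11530.

[16] A. El Alaoui and A. Montanari, "An information-theoretic view of stochastic localization," arXiv:2109.00709.

[17] T. Austin, "Measure concentration and the weak Pinsker property," *Publ. Math. IHÉS*, 2018.

[18] P. A. Chou, T. Lookabaugh and R. M. Gray, "Entropy-constrained vector quantization," *IEEE Trans. Acoust., Speech, Signal Process.*, 1989.

[19] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008; P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," *Proc. SODA*, 2012.

[20] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, 1978.

[21] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

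[22] P. Diaconis and D. Freedman, "Asymptotics of graphical projection pursuit," *Ann. Statist.*, 1984; G. Reeves, "Conditional central limit theorems for Gaussian projections," arXiv:1612.09252.

[23] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[24] F. Otto and C. Villani, "Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality," *J. Funct. Anal.*, 2000.

[25] J. Watrous, *The Theory of Quantum Information*, Cambridge Univ. Press, 2018.

[26] E. Carlen, "Trace inequalities and quantum entropy: an introductory course," *Contemp. Math.* 529, 2010.

[27] J. A. Tropp, "An introduction to matrix concentration inequalities," *Found. Trends Mach. Learn.*, 2015.

[28] M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, 1983.

[29] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge Univ. Press, 2011, Chapters 7–9.

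[30] S. Verdú and S. Shamai, "Spectral efficiency of CDMA with random spreading," *IEEE Trans. Inf. Theory*, 1999.
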